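\documentclass[11pt]{article}
\usepackage{times,fullpage,amssymb,amsmath,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\tO}{\tilde{O}}
\newcommand{\gm}{\operatorname{gm}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\symdiff}{\mathbin{\triangle}}

\title{Work-Efficient Parallel Greedy Matching in Sublinear Span}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the greedy (lexicographically first) maximal matching of a graph under a worst-case order of its edges. We compute it by a deterministic parallel algorithm with $\tO(m)$ work and $\tO(\min\{m^{1/2},\, n^{4/3}/m^{1/3}\})$ span, which is at most $\tO(n^{4/5})$. Earlier algorithms either have span linear in $n$ or do polynomially more work than the sequential scan.
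\end{abstract}

\section{Introduction}

Given a graph with $n$ vertices and $m$ totally ordered edges, the \emph{greedy matching} is obtained by scanning the edges in order and keeping each edge whose endpoints are both still unmatched. When the edges are sorted by decreasing weight, this is the textbook $1/2$-approximation to a maximum weight matching. It is also the unique stable matching when every vertex ranks its edges by the common order. Serial dictatorship is the special case in which agent--item pairs are sorted by the priority of the agent and then by the agent's preference. We want to compute exactly this matching in parallel, for every order. We measure an algorithm by its \emph{work}, the total number of operations, and its \emph{span}, the number of parallel steps.

The problem is complete for the class CC of comparator circuits and is conjectured to lie outside NC~\cite{MS92,CFL14}. Polylogarithmic span is therefore not expected, and the natural question is whether a polynomial speedup is possible at essentially no cost in work. The known approaches, listed in Table~\ref{tab:history}, do not answer it. Repeatedly taking every edge that precedes all of its neighbors costs $\tO(m)$ work,\footnote{The notation $\tO(\cdot)$ omits factors of the form $\log^{O(1)} n$.} but needs $\Omega(n)$ rounds even on a path. Algorithms from the 1990s for comparator circuits and stable matching reach $\tO(\sqrt m)$ span, but they make about $\sqrt m$ passes over the whole input. On dense graphs their span is again linear in $n$.

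We answer the question affirmatively, at every density.

\begin{theorem}[Informal version of Theorem~\ref{thm:final}]
The greedy matching of any graph, under any order of its edges, can be computed deterministically with $\tO(m)$ work and $\tO(n^{4/5})$ span.
\end{theorem}

To our knowledge, no earlier algorithm combines near-linear work with polynomially sublinear span, even on graphs of bounded degree. The theorem takes the better of two algorithms. The first attains the known $\tO(\sqrt m)$ span with $\tO(m)$ work, and it also gives a work-efficient way to evaluate comparator circuits (Corollary~\ref{cor:circuits}). The second has $\tO(m+nt^3)$ work and $\tO(n/t)$ span for any $t\in[1,\sqrt n]$. On complete graphs it gives near-linear work and $\tO(n^{2/3})$ span.

\begin{table}[t]
\centering
\def\arraystretch{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Algorithm} & \textbf{Work} & \textbf{Span} & \textbf{Restrictions}\\ \hline
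locally first edges~\cite{BFS12} & $\tO(m)$ & $\tO(n)$ & --- \\ \hline
locally first edges~\cite{BFS12,FN18} & $\tO(m)$ & $\tO(1)$ & random order \\ \hline
Soroker; Mayr and Subramanian~\cite{MS92,GHR95} & $\tO(m^{3/2})$ & $\tO(\sqrt m)$ & --- \\ \hline
Feder, Megiddo, and Plotkin~\cite{FMP00} & $m^{O(1)}$ & $\tO(\sqrt m)$ & --- \\ \hline
\textbf{This work} (Lemma~\ref{lem:sparse}) & $\tO(m)$ & $\tO(\sqrt m)$ & --- \\ \hline
\textbf{This work} (Theorem~\ref{thm:tradeoff}) & $\tO(m+nt^3)$ & $\tO(n/t)$ & $1\le t\le\sqrt n$ \\ \hline
\textbf{This work} (Theorem~\ref{thm:final}) & $\tO(m)$ & $\tO(n^{4/5})$ & --- \\ \hline
\end{tabular}
\caption{Parallel algorithms for the greedy matching. The third and fourth rows were obtained for comparator circuits and stable matching, and apply through linear-size reductions. The work in the third row is that of a direct implementation.}
\label{tab:history}
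\end{table}

\subsection{Techniques}

Adding or deleting one vertex changes the greedy matching along a single alternating path. This is a well-known fact, used for example in the analysis of online matching~\cite{BM08}. The path can be found by pointer jumping, so an answer that is wrong about $r$ vertices can be corrected in $\tO(r)$ span. Both of our algorithms first get close to the right answer and then correct it in this way.

\paragraph{Proposal chains.}
The greedy matching is the outcome of deferred acceptance~\cite{GS62,MH14}. While more than $\sqrt m$ vertices are proposing, each parallel round disposes of more than $\sqrt m$ edges. Afterwards, the remaining proposers can be handled one at a time, by following the whole chain of displacements that each one causes. This two-phase scheme is the idea behind the square-root algorithm for comparator circuits (see~\cite{MS92} and~\cite[Section~B.8]{GHR95}). We make it work-efficient by storing all possible chains in one forest, represented by batch-parallel Euler tours~\cite{TV85,TDB19}. Every change to the forest is charged to an edge that will never be proposed again.

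\paragraph{Predicting the matched vertices.}
On dense graphs there can be $\Omega(n^2)$ proposals, so we need a method whose progress is measured in vertices. We show that the \emph{vertex set} of a greedy matching with $\mu$ edges can be computed with at most $\mu/q$ mistakes in $\tO(q)$ span. The starting point is the linear description of stability and its complementarity structure~\cite{RRV93,FMP00}. The associated quadratic form controls the squared error of the vertex loads. A multiplicative update with an entropy potential~\cite{Egg90,Nem04} therefore drives this error down at rate $1/q$. The true loads are $0$ or $1$, so the squared error bounds the number of mistakes.

We never round the fractional matching itself. Instead, we predict which vertices are matched by the first half of the edges, solve the two halves recursively in parallel, and correct the second half. Taking $q\approx\sqrt\mu$ gives an exact algorithm with $\tO(\sqrt\mu)$ span that makes $\tO(\sqrt\mu)$ passes over the edges.

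\paragraph{Near-lists.}
These passes are too expensive on the whole graph, so we run them on a small subgraph that determines the next $k$ greedy edges. Each vertex keeps a \emph{near-list} of its $2k$ first remaining edges. Simulating a block of sequential steps from such lists goes back to Spencer~\cite{Spe97}. For shortest paths, Karczmarz, Nadara, and Soko\l{}owski~\cite{KNS26} and Hair, Li, Li, and Zhang~\cite{HLLZ26} combine near-lists with a bound on the number of lists that contain any one vertex. We obtain a bound of this kind by keeping only the edges that are listed by both endpoints. The first $4k^2$ such edges determine the next $k$ greedy edges, and they can be maintained with $\tO(m)$ total work. Each batch then costs $\tO(k^{5/2})$ work and $\tO(\sqrt k)$ span.

\subsection{Related Work}

The parallel complexity of the greedy matching was first considered in the 1980s by Cook and by Anderson and Mayr; see~\cite{CFL14} for the history. Other CC-complete problems include stable marriage~\cite{MS92} and fixed-order round robin allocation~\cite{GHHK26}. Our algorithms use the global order of the edges and do not extend to general stable marriage, where proposal chains can close into cycles.

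The problem becomes much easier if the order is random, in which case the dependencies have logarithmic depth~\cite{BFS12,FN18}. If any maximal matching is acceptable, linear work and polylogarithmic span are possible deterministically~\cite{GJ26}. There are also fast distributed algorithms for matchings with few blocking edges~\cite{OR15,CC26}, and an $O(\sqrt n)$-round distributed algorithm for the exact greedy matching in complete bipartite networks~\cite{AGL10}. The distributed model does not charge for local computation, so the latter gives no span bound.

\section{Preliminaries}

Let $G_0$ be the input graph. It is simple, has $n$ vertices and $m$ edges, and has no isolated vertices. After one sort, we identify each edge with its position in the order, so that edges can be compared as integers. Subgraphs inherit this order. For a graph $G$ and a vertex set $U$, we write $G[U]$ for the subgraph induced by $U$, and $G-U$ for the graph obtained by deleting $U$. The greedy matching of $G$ is denoted by $\gm(G)$. For a matching $M$, let $V(M)$ be the set of matched vertices, and let $M(v)$ be the edge of $M$ at $v$, with $M(v)=\infty$ if $v$ is unmatched. The symbol $\symdiff$ denotes symmetric difference.

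Our algorithms run on a CREW PRAM with $O(\log n)$-bit words. Sorting, prefix sums, and pointer jumping on $b$ items take $\tO(b)$ work and $\tO(1)$ span. We also use balanced binary trees (see, e.g.,~\cite{BFS16}). A tree can be split at a given position, and two trees can be joined, in $\tO(1)$ time. A batch of $b$ insertions, deletions, or accesses by position takes $\tO(b)$ work and $\tO(1)$ span. None of these tools uses randomness. When a subroutine is applied to a subgraph, we first discard its isolated vertices and relabel the others.

\begin{lemma}\label{lem:basic}
Let $G$ be a graph with ordered edges.
\begin{enumerate}
\item A matching $M$ of $G$ equals $\gm(G)$ if and only if $\min\{M(u),M(v)\}\le e$ for every edge $e=uv$.
\item If $M'$ consists of the $j$ smallest edges of $\gm(G)$, then $\gm(G)=M'\cup\gm(G-V(M'))$.
\item If $G_1$ consists of the $j$ smallest edges of $G$, and $G_2$ consists of the others, then
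\[\gm(G)=\gm(G_1)\cup\gm\bigl(G_2-V(\gm(G_1))\bigr).\]
\item No matching of $G$ has more than $2|\gm(G)|$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For a matching $M$, the condition in Item~1 says that an edge belongs to $M$ exactly when it meets no smaller edge of $M$. This recurrence has $\gm(G)$ as its only solution. Items~2 and~3 follow by interrupting the scan. For Item~2, note that every edge up to the largest edge of $M'$ has an endpoint in $V(M')$. Item~4 holds because $V(\gm(G))$ is a vertex cover.
\end{proof}

The algorithm for dense graphs works with the following subgraph.

\begin{definition}[$k$-Kernel]\label{def:kernel}\normalfont
Let $G$ be a graph with ordered edges, and let $k\ge1$ be an integer.
\begin{enumerate}
\item The \emph{near-list} $\NL(v)$ of a vertex $v$ consists of the $2k$ smallest edges at $v$, or all of them if there are fewer.
\item An edge $uv$ is \emph{mutual} if it belongs to both $\NL(u)$ and $\NL(v)$.
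\item The \emph{$k$-kernel} of $G$ is the graph formed by the $4k^2$ smallest mutual edges, or all of them if there are fewer.
\end{enumerate}
\end{definition}

\section{Following Proposal Chains}\label{sec:sparse}

This section gives the algorithm for sparse graphs. It needs to list long paths in a changing forest, so we begin with a data structure for this task. By a \emph{forest of $G$} we mean a set of edges of $G$, each directed from a child to its parent, that partitions the vertices into rooted trees.

\begin{lemma}\label{lem:forest}
Let $G$ be a graph with $h$ edges and no isolated vertices. There is a deterministic data structure that stores a forest of $G$, can be built with $\tO(h)$ work and $\tO(1)$ span, and supports each of the following operations in $\tO(1)$ span.
\begin{enumerate}
\item \textbf{Batched Update.} Add, remove, or reverse $b$ edges, provided that the result is again a forest. The work is $\tO(b)$.
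\item \textbf{Path Query.} Given a vertex $v$, list the $\ell$ edges on the path from $v$ to its root. The work is $\tO(\ell+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{dart} is a pair $(v,e)$ in which $e$ is an edge of $G$ at $v$. Fix a cyclic order of the darts at each vertex, and let $\sigma(v,e)$ be the dart after $(v,e)$ in this order. For $e=vv'$, define
\[
\pi(v,e)=\begin{cases}\sigma(v',e)&\text{if $e$ is in the forest,}\\ \sigma(v,e)&\text{otherwise.}\end{cases}
\]
Then $\pi$ is a permutation, and the darts at the vertices of one tree form one cycle of $\pi$, the Euler tour of that tree. The tour is a closed walk in which the dart $(v,e)$ moves from $v$ to $v'$ if $e$ is in the forest, and stays at $v$ otherwise. Label a dart by $-1$ if it moves to a parent, by $+1$ if it moves to a child, and by $0$ if it stays.

We store each cycle, opened at an arbitrary point, as the sequence of leaves of a balanced binary tree with parent pointers. Each node records the number of leaves below it, the sum of their labels, and the minimum prefix sum of their labels.

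For a path query, use one split and one join to make the sequence start with a dart at $v$. Let $v=v_0,v_1,\ldots,v_\ell$ be the path to the root. Each prefix sum equals the depth of the current vertex of the walk minus the depth of $v$. The walk visits the root, so the minimum prefix sum is $-\ell$. For $1\le j\le\ell$, the prefix sums exceed $-j$ while the walk is in the subtree of $v_{j-1}$, and the walk can leave that subtree only along $v_{j-1}v_j$. This edge therefore belongs to the first dart at which the prefix sum is $-j$. We find these $\ell$ darts by independent searches in the balanced tree.

An update changes $\pi$ and the labels only at the $2b$ darts of the updated edges. Locate these darts by climbing to the roots of their balanced trees, and split the sequences just before and just after each of them. A sequence with several split positions is split at the median position, and the two parts are then handled in parallel. This produces $O(b)$ pieces in $O(\log(2b))$ rounds. Correct the labels of the changed darts, each of which is now a piece by itself. The new permutation agrees with the old one on consecutive darts within a piece and on all untouched cycles. Hence it maps the last dart of each piece to the first dart of some piece. Use pointer jumping to order the pieces along the new cycles, and join neighboring pieces in $O(\log(2b))$ rounds. In total we perform $O(b)$ splits and joins.

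For the empty forest, the cycles are the cyclic orders at the vertices. Any other initial forest is obtained from it by one update.
\end{proof}

We now run deferred acceptance on top of this data structure.

\begin{lemma}\label{lem:sparse}
There is a deterministic parallel algorithm that computes $\gm(G_0)$ with $\tO(m)$ work and $\tO(\sqrt m)$ span.
\end{lemma}

\begin{proof}
We first make the graph bipartite. Let $G$ have sides $L=\{v^L : v\in V(G_0)\}$ and $R=\{v^R : v\in V(G_0)\}$. Replace each edge $uv$ by the two edges $u^Lv^R$ and $v^Lu^R$, placed consecutively in the order. The copies of the edges of $\gm(G_0)$ form a matching of $G$ that satisfies the condition in Lemma~\ref{lem:basic}(1). They therefore form $\gm(G)$, and it suffices to compute this matching.

The algorithm maintains a matching $M$ of $G$, initially empty. An edge $e=uw$ with $u\in L$ and $w\in R$ is \emph{open} if $e<M(w)$, and \emph{closed} otherwise. For $u\in L$, let $\nxt(u)$ be the smallest open edge at $u$, or $\infty$ if there is none. A vertex $u\in L$ is \emph{active} if it is unmatched and $\nxt(u)<\infty$. We preserve the invariant
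\begin{equation}\label{eq:invariant}
M(u)<\nxt(u)\qquad\text{for every matched }u\in L.
\end{equation}
If no vertex is active, then $M=\gm(G)$. Indeed, a closed edge $e=uw$ has $M(w)\le e$. For an open edge $e=uw$, the vertex $u$ must be matched, and~\eqref{eq:invariant} gives $M(u)<e$. So Lemma~\ref{lem:basic}(1) applies.

Let each $u\in L$ point along $\nxt(u)$ and each $w\in R$ point along $M(w)$, whenever these edges exist. Consecutive edges on a directed path strictly increase: at a vertex of $R$ because $\nxt(u)$ is open, and at a vertex of $L$ because of~\eqref{eq:invariant}. The pointers thus form a forest $\mathcal F$, which we store using Lemma~\ref{lem:forest}.

Call a set $S$ of edges \emph{legal} if the following hold.
\begin{enumerate}
\item[(a)] Each edge of $S$ equals $\nxt(u)$, where $u$ is its endpoint in $L$.
\item[(b)] The endpoints of $S$ in $R$ are distinct.
\item[(c)] Each endpoint of $S$ in $L$ is either unmatched, or matched to an endpoint of $S$ in $R$.
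\end{enumerate}
To \emph{apply} $S$, we remove from $M$ the edges at the endpoints of $S$ in $R$, and then add $S$.

\begin{claim}\label{claim:apply}
Applying a legal set $S$ yields a matching that satisfies~\eqref{eq:invariant}. Closed edges stay closed, and the edges of $S$ become closed. If $c$ edges become closed in total, then $M$, the values $\nxt(u)$, the set of active vertices, and $\mathcal F$ can be updated with $\tO(c)$ work and $\tO(1)$ span.
\end{claim}

\begin{proof}
Conditions (a)--(c) ensure that the result is a matching. The edges of $S$ were open, so no value $M(w)$ with $w\in R$ increases. Closed edges therefore stay closed, and no value $\nxt(u)$ decreases. Edges of the new matching are closed by definition. A vertex $u\in L$ that is matched afterwards has either kept its edge, or received the edge that was its smallest open edge. In both cases~\eqref{eq:invariant} holds.

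If $M(w)$ drops from $f$ to $e$, the edges at $w$ that become closed are those in the interval $[e,f)$. They are consecutive in the sorted adjacency list of $w$, so we can list them in parallel. Each $u\in L$ stores its open edges in a balanced tree, from which we delete the newly closed ones. The only vertices whose pointer or status can change are the endpoints of these $c$ edges and the at most $|S|\le c$ displaced vertices of $L$. We update their entries in a balanced tree of active vertices, and make one batched update of size $O(c)$ to $\mathcal F$.
\end{proof}

The algorithm has two phases.
\begin{enumerate}
\item \textbf{Parallel Proposals.} While more than $\sqrt m$ vertices are active, every active vertex $u$ offers the edge $\nxt(u)$. Let $S$ contain the smallest offered edge at each vertex of $R$ that receives an offer, and apply $S$.
\item \textbf{Chains.} While there is an active vertex $u_0$, list its path $u_0,w_1,u_1,w_2,\ldots$ to the root in $\mathcal F$. Apply the set $S$ of all edges $u_{i-1}w_i$ on this path.
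\end{enumerate}

In the first phase, $S$ is legal and every offered edge becomes closed. Since $G$ has $2m$ edges, this phase has at most $2\sqrt m$ iterations.

In the second phase, $S$ is legal because the path is simple, $u_0$ is unmatched, and each $u_i$ with $i\ge1$ is matched to $w_i$. Afterwards $u_0$ is matched. The only vertex that can become unmatched is the last vertex of the path, if it lies in $L$. That vertex was a root of $\mathcal F$, so it has no open edge and does not become active. The number of active vertices therefore decreases, and this phase has at most $\sqrt m$ iterations.

Each iteration has $\tO(1)$ span. The number of offers in the first phase, and the path length in the second, are at most twice the number of edges closed in the iteration. By Claim~\ref{claim:apply} and Lemma~\ref{lem:forest}, the work is $\tO(1)$ per closed edge. Each edge is closed at most once, so the total work, including initialization, is $\tO(m)$.
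\end{proof}

\section{Predicting the Matched Vertices}\label{sec:predict}

We now turn to dense graphs. This section approximates the vertex set of the greedy matching without determining any of its edges.

\begin{lemma}\label{lem:predict}
Given a subgraph $G$ of $G_0$ with $h\ge1$ edges and an integer $q\in[1,n]$, there is a deterministic parallel algorithm with $\tO(hq)$ work and $\tO(q)$ span that outputs a vertex set $D$ such that
\[
|D\symdiff V(\gm(G))|\le|\gm(G)|/q.
\]
\end{lemma}

\begin{proof}
Let $M^*=\gm(G)$, let $\mu=|M^*|\ge1$, and let $x^*$ be the indicator vector of $M^*$. For a real vector $z$ indexed by the edges of $G$, define
\[
z(v)=\sum_{e\ni v}z_e,\qquad a_e(z)=\sum_{f\le e,\ f\cap e\neq\emptyset}z_f,\qquad F_e(z)=a_e(z)-1.
\]
The sum defining $a_e(z)$ contains $z_e$ once. We call $z(v)$ the \emph{load} of $v$, and put
\[
\err(z)=\sum_v\bigl(z(v)-x^*(v)\bigr)^2,\qquad \|z\|=\max_v\sum_{e\ni v}|z_e|.
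\]
The first claim relates $F$ to the error in the loads.

\begin{claim}\label{claim:monotone}
For every $z\ge0$, we have $\langle F(z),z-x^*\rangle\ge\frac12\err(z)$.
\end{claim}

\begin{proof}
For every real vector $y$,
\begin{equation}\label{eq:quadratic}
\langle a(y),y\rangle=\frac12\sum_v y(v)^2.
\end{equation}
To see this, note that $G$ is simple, so both sides equal $\sum_e y_e^2$ plus the sum of $y_ey_f$ over all unordered pairs of distinct adjacent edges. By Lemma~\ref{lem:basic}(1), we have $F_e(x^*)\ge0$ for every edge $e$. Equality holds for $e\in M^*$, since $M^*$ is a matching. Hence $\langle F(x^*),z-x^*\rangle\ge0$. Now write $F(z)=F(x^*)+a(z-x^*)$ and apply~\eqref{eq:quadratic} with $y=z-x^*$.
\end{proof}

Set $\eta=1/16$ and $T=1000q\lceil\log_2(2h)\rceil$. Let $\zeta$ be the largest power of two that is at most $1/(20hT)$, and let $\gamma$ be the largest power of two that is at most $\zeta/(8h)$. Call a vector $x$ \emph{admissible} if its coordinates are positive multiples of $\gamma$ and $\|x\|\le3$. The next claim describes one step of the algorithm.

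\begin{claim}\label{claim:step}
For every admissible $x$, there is a unique nonnegative vector $\hat x$ such that
\begin{equation}\label{eq:implicit}
\hat x_e\bigl(1+\eta F_e(\hat x)\bigr)=x_e\qquad\text{for every edge }e.
\end{equation}
This vector is positive. With $\tO(h)$ work and $\tO(1)$ span, we can compute an admissible vector $x'$ such that $\hat x_e\le x'_e\le\hat x_e+\zeta$ for every $e$.
\end{claim}

\begin{proof}
For $z\ge0$, define $\Psi(z)_e=x_e/(1+\eta F_e(z))$. Every denominator is at least $1-\eta$, so $\Psi(z)$ is positive. For $z,z'\ge0$ we have $|F_e(z)-F_e(z')|\le2\|z-z'\|$, and therefore
\[
\|\Psi(z)-\Psi(z')\|\le\frac{2\eta\|x\|}{(1-\eta)^2}\,\|z-z'\|\le\frac12\|z-z'\|.
\]
So $\Psi$ is a contraction of the nonnegative orthant. Its unique fixed point $\hat x$ is positive, and is the unique nonnegative solution of~\eqref{eq:implicit}.

Next we bound the loads of $\hat x$. Summing~\eqref{eq:implicit} over the edges at a vertex $v$ gives
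\[
3\ge x(v)\ge(1-\eta)\hat x(v)+\eta\sum_{e\ni v}\hat x_e\sum_{f\ni v,\ f\le e}\hat x_f\ge(1-\eta)\hat x(v)+\frac\eta2\hat x(v)^2.
\]
The last expression is increasing in $\hat x(v)$ and exceeds $3$ at $\hat x(v)=2.95$. Thus $\|\hat x\|<2.95$.

To approximate $\hat x$, start from $z=0$ and repeatedly replace $z$ by $\Psi(z)$, rounding each coordinate down to a multiple of $\gamma$. Rounding keeps $z$ nonnegative and changes it by at most $h\gamma\le\zeta/8$ in norm. After $i$ repetitions, $\|z-\hat x\|\le3\cdot2^{-i}+\zeta/4$. This is at most $\zeta/2$ for some $i=O(\log n)$. Obtain $x'$ by adding $\zeta/2$ to every coordinate of $z$. Then $\hat x_e\le x'_e\le\hat x_e+\zeta$ for every $e$, and $\|x'\|\le2.95+h\zeta\le3$. Hence $x'$ is admissible.

All stored numbers are multiples of $\gamma$ of size $O(1)$, so they have $O(\log n)$ bits. For $e=uv$, the value $a_e(z)$ is the sum of two prefix sums, along the sorted adjacency lists of $u$ and $v$, minus $z_e$. One evaluation of $\Psi$ therefore takes $\tO(h)$ work and $\tO(1)$ span.
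\end{proof}

The algorithm is as follows.
\begin{enumerate}
\item \textbf{Initialization.} Let every coordinate of $x^{0}$ be $2^{-\lceil\log_2h\rceil}$. This vector is admissible.
\item \textbf{Iteration.} For $\tau=1,\ldots,T$, apply Claim~\ref{claim:step} to $x^{\tau-1}$, and let $x^\tau$ be the computed vector. In the analysis, $\hat x^\tau$ denotes the corresponding exact solution of~\eqref{eq:implicit}.
\item \textbf{Vote.} Output the set $D$ of vertices $v$ such that $x^\tau(v)\ge1/2$ for more than $T/2$ indices $\tau\in\{1,\ldots,T\}$.
\end{enumerate}
Since $T=\tO(q)$, the work is $\tO(hq)$ and the span is $\tO(q)$. The accuracy follows from the next claim.

\begin{claim}\label{claim:potential}
We have $\sum_{\tau=1}^T\err(\hat x^\tau)\le96\,\mu\ln(2h)$.
\end{claim}

\begin{proof}
For a positive vector $x$, define
\[
\Phi(x)=\sum_e x_e-\sum_{e\in M^*}\ln x_e.
\]
We have $\Phi(x)\ge0$, because $r\ge\ln r$ for all $r>0$. Also $\Phi(x^0)\le1+\mu\ln(2h)$.

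Fix $\tau$, and abbreviate $x=x^{\tau-1}$ and $\hat x=\hat x^\tau$. Using~\eqref{eq:implicit}, the inequality $\ln(1+r)\le r$, and Claim~\ref{claim:monotone}, in this order,
\begin{align*}
\Phi(\hat x)-\Phi(x)&=-\eta\sum_e\hat x_eF_e(\hat x)+\sum_{e\in M^*}\ln\bigl(1+\eta F_e(\hat x)\bigr)\\
&\le-\eta\,\langle F(\hat x),\hat x-x^*\rangle\le-\frac{1}{32}\err(\hat x).
\end{align*}
Passing from $\hat x$ to $x^\tau$ raises each coordinate by an amount between $0$ and $\zeta$, so $\Phi(x^\tau)\le\Phi(\hat x)+h\zeta$. Summing over $\tau$ gives
\[
\frac1{32}\sum_{\tau=1}^T\err(\hat x^\tau)\le\Phi(x^0)+Th\zeta\le1.05+\mu\ln(2h)\le3\mu\ln(2h).\qedhere
\]
\end{proof}

Let $v\in D\symdiff V(M^*)$. For at least $T/2$ indices $\tau$, we have $|x^\tau(v)-x^*(v)|\ge1/2$. For these indices $|\hat x^\tau(v)-x^*(v)|\ge9/20$, because $h\zeta\le1/20$. So $v$ contributes at least $(T/2)(9/20)^2\ge T/10$ to the sum in Claim~\ref{claim:potential}. It follows that
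\[
|D\symdiff V(M^*)|\le\frac{960\,\mu\ln(2h)}{T}\le\frac\mu q.\qedhere
\]
\end{proof}

\section{From Predictions to Exact Matchings}\label{sec:exact}

In this section we turn Lemma~\ref{lem:predict} into an exact algorithm whose span depends only on the size of the matching. We first show how to correct one wrongly predicted vertex.

\begin{lemma}\label{lem:toggle}
Let $G$ be a subgraph of $G_0$ with $h$ edges and no isolated vertices. Given a set $U\subseteq V(G)$, the matching $M=\gm(G[U])$, and a vertex $v\in V(G)$, we can compute $\gm(G[U\symdiff\{v\}])$ deterministically with $\tO(h)$ work and $\tO(1)$ span.
\end{lemma}

\begin{proof}
Consider two greedy scans over the edges of $G$, run side by side. The \emph{old} scan uses the vertex set $U$, and the \emph{new} scan uses $U\symdiff\{v\}$. A vertex is \emph{available} in a scan if it belongs to the vertex set of that scan and is not yet matched. We show that the two sets of available vertices always differ in exactly one vertex $u$. The \emph{state} is $(u,+)$ if $u$ is available only in the new scan, and $(u,-)$ if it is available only in the old scan. The initial state is $(v,+)$ if $v\notin U$, and $(v,-)$ otherwise. Both scans treat an edge that avoids $u$ in the same way, so only edges at $u$ can change the state.
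\begin{enumerate}
\item \textbf{State $(u,-)$.} The new scan takes no edge at $u$. The next disagreement is therefore the edge $M(u)=uw$, if it exists, and only the old scan takes it. Afterwards $u$ is available in neither scan, and the state is $(w,+)$.
\item \textbf{State $(u,+)$.} The old scan takes no further edge at $u$. The next disagreement is the first later edge $uw$ whose endpoint $w$ is still available in the old scan, if there is one. Only the new scan takes it, and afterwards the state is $(w,-)$.
\end{enumerate}
In the second case, the edge in question is the smallest edge $uw$ of $G$ with $w\in U$ and $uw<M(w)$. To confirm this, we must check that every such edge comes after the moment at which the state $(u,+)$ arose. If $u\notin U$, this is the initial state. Otherwise the state arose at the edge $M(u)$, and Lemma~\ref{lem:basic}(1) together with $uw<M(w)$ gives $M(u)<uw$.

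Thus the next disagreement and the next state depend only on the current state. We compute them for all $O(h)$ states in parallel, and use pointer jumping to list the disagreements that follow from the initial state. The new matching is the symmetric difference of $M$ and this list.
\end{proof}

With a prediction in hand, the two halves of the edge order can be solved at the same time.

\begin{lemma}\label{lem:exact}
Let $G$ be a subgraph of $G_0$ with $h$ edges. Given an integer $\nu\in[1,n]$ such that no matching of $G$ has more than $\nu$ edges, we can compute $\gm(G)$ deterministically with $\tO(h\sqrt\nu)$ work and $\tO(\sqrt\nu)$ span.
\end{lemma}

\begin{proof}
The algorithm is recursive. If $h\le1$, return all edges. Otherwise, let $G_1$ consist of the $\lceil h/2\rceil$ smallest edges, and let $G_2$ consist of the others.
\begin{enumerate}
\item \textbf{Predict.} Apply Lemma~\ref{lem:predict} to $G_1$ with $q=\lceil\sqrt\nu\rceil$, and let $D$ be the output.
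\item \textbf{Recurse.} In parallel, compute $M_1=\gm(G_1)$ and $\gm(G_2-D)$, using the same $\nu$.
\item \textbf{Correct.} Apply Lemma~\ref{lem:toggle} in $G_2$ to each vertex of $D\symdiff V(M_1)$ that belongs to $G_2$, one vertex after another. This turns $\gm(G_2-D)$ into $M_2=\gm(G_2-V(M_1))$. Return $M_1\cup M_2$.
\end{enumerate}
The output is $\gm(G)$ by Lemma~\ref{lem:basic}(3). Every graph in the recursion is a subgraph of $G$, so the bound $\nu$ remains valid. In particular, $|D\symdiff V(M_1)|\le|M_1|/q\le\sqrt\nu$. Apart from its recursive calls, a call on $h'$ edges therefore takes $\tO(h'\sqrt\nu)$ work and $\tO(\sqrt\nu)$ span. The recursion has $O(\log n)$ levels, and the calls on one level have disjoint edge sets and run in parallel.
\end{proof}

\section{Using Near-Lists to Form Batches}\label{sec:kernel}

We now show that the $k$-kernel of Definition~\ref{def:kernel} is enough to advance the greedy scan by $k$ matched edges.

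\begin{lemma}\label{lem:batch}
Let $G$ be a subgraph of $G_0$, and let $k\in[1,n]$ be an integer. Given the $k$-kernel $K$ of $G$, there is a deterministic parallel algorithm with $\tO(k^{5/2})$ work and $\tO(\sqrt k)$ span that outputs the $\min\{k,|\gm(G)|\}$ smallest edges of $\gm(G)$.
\end{lemma}

\begin{proof}
Put $j=\min\{k,|\gm(G)|\}$, and let $e_1<\cdots<e_j$ be the edges to be found.

\begin{claim}\label{claim:kernel}
The $j$ smallest edges of $\gm(K)$ are $e_1,\ldots,e_j$. If $j<k$, then $\gm(K)$ has no other edges.
\end{claim}

\begin{proof}
We first show that each $e_i$ belongs to $K$. Let $W$ be the set of endpoints of $e_1,\ldots,e_{i-1}$, so that $|W|\le2k-2$. Every edge of $G$ smaller than $e_i$ has an endpoint in $W$, while $e_i$ has none. If $u$ is an endpoint of $e_i$, the smaller edges at $u$ therefore lead to distinct vertices of $W$. There are at most $2k-2$ of them, so $e_i\in\NL(u)$. Hence $e_i$ is mutual. Each vertex has at most $2k$ mutual edges, so at most $2k|W|<4k^2$ mutual edges are smaller than $e_i$. This proves that $e_i$ belongs to $K$.

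Removing an edge that the scan rejects does not affect any other decision of the scan. Up to $e_j$, the graph $K$ omits only rejected edges, so the scans of $G$ and $K$ accept the same edges up to that point. If $j<k$, then $K$ contains all of $\gm(G)$, and the two scans accept the same edges throughout.
\end{proof}

The kernel may contain a matching with many more than $k$ edges, so we shorten it before applying Lemma~\ref{lem:exact}. Let $K_i$ consist of the $i$ smallest edges of $K$, and put $\mu_i=|\gm(K_i)|$.

\begin{claim}\label{claim:prefix}
With $\tO(k^2)$ work and $\tO(1)$ span, we can find an index $i$ such that $\mu_i\le3k$, and either $\mu_i\ge k$ or $K_i=K$.
\end{claim}

\begin{proof}
Let $d_i$ be the size of the set returned by Lemma~\ref{lem:predict} on $K_i$ with $q=1$, and let $d_0=0$. Since $|V(\gm(K_i))|=2\mu_i$, we have $\mu_i\le d_i\le3\mu_i$.

First compute $d_i$ for the index $i$ with $K_i=K$. If $d_i<3k$, return this index. Otherwise, use binary search to find an index $i$ with $d_{i-1}<3k\le d_i$. The search only keeps one index on each side of the threshold, so it does not need the values $d_i$ to be monotone. Then $\mu_i\ge d_i/3\ge k$, and $\mu_i\le\mu_{i-1}+1\le d_{i-1}+1\le3k$. We make $O(\log n)$ calls to Lemma~\ref{lem:predict}, each on at most $4k^2$ edges.
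\end{proof}

Take $i$ from Claim~\ref{claim:prefix}. By Lemma~\ref{lem:basic}(4), no matching of $K_i$ has more than $6k$ edges. Lemma~\ref{lem:exact}, with $\nu=\min\{6k,n\}$, computes $\gm(K_i)$ with $\tO(k^{5/2})$ work and $\tO(\sqrt k)$ span. This matching is an initial segment of $\gm(K)$, and it either has at least $k$ edges or equals $\gm(K)$. We output its $k$ smallest edges, or all of its edges if there are fewer. By Claim~\ref{claim:kernel}, these are $e_1,\ldots,e_j$.
\end{proof}

It remains to keep the kernel up to date as matched vertices are removed.

\begin{lemma}\label{lem:maintain}
For every integer $k\in[1,n]$, there is a deterministic data structure that stores a graph $G$, initially $G_0$. It can be built with $\tO(m)$ work and $\tO(1)$ span, and supports each of the following operations in $\tO(1)$ span.
\begin{enumerate}
\item \textbf{Batched Deletion.} Delete a set $Z$ of vertices from $G$. The work is $\tO(|Z|+c)$, where $c$ is the number of edges of $G$ that meet $Z$.
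\item \textbf{Kernel Query.} Output the $k$-kernel of $G$. The work is $\tO(k^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertex stores its edges in a balanced tree. Each edge has two flags, recording whether it belongs to the near-lists of its two endpoints. The mutual edges are stored in one further balanced tree, and a kernel query reads its first $4k^2$ entries. All of this can be built by sorting.

To delete $Z$, list the $c$ edges that meet $Z$ and remove them from all trees. A surviving edge can only move forward in the trees of its endpoints, so it never leaves a near-list. Suppose that a surviving vertex $v$ loses $c_v$ edges from $\NL(v)$. The edges that enter $\NL(v)$ are those now in positions $2k-c_v+1,\ldots,2k$ of its tree, as far as these positions exist. Over all vertices there are at most $c$ such entries. We set their flags, and insert the edges that have just become mutual into the tree of mutual edges.
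\end{proof}

\section{Putting It All Together}\label{sec:final}

The last two lemmas give a work-span tradeoff.

\begin{theorem}\label{thm:tradeoff}
For every $t\in[1,\sqrt n]$, there is a deterministic parallel algorithm that computes $\gm(G_0)$ with $\tO(m+nt^3)$ work and $\tO(n/t)$ span.
\end{theorem}

\begin{proof}
Set $k=\lceil t^2\rceil\le n$, and build the data structure of Lemma~\ref{lem:maintain}. Start with $M=\emptyset$, and repeat the following round.
\begin{enumerate}
\item Obtain the $k$-kernel of the current graph $G$.
\item Use Lemma~\ref{lem:batch} to compute the set $B$ of the $\min\{k,|\gm(G)|\}$ smallest edges of $\gm(G)$, and add $B$ to $M$.
\item Delete $V(B)$ from $G$. If $|B|<k$, stop and output $M$.
\end{enumerate}
By Lemma~\ref{lem:basic}(2), the identity $\gm(G_0)=M\cup\gm(G)$ holds after every round. In the last round, $B$ contains the whole greedy matching of the current graph, so the output is $\gm(G_0)$.

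Every round except the last deletes $2k$ vertices, so there are $O(n/k)$ rounds. Each edge is deleted at most once, so all deletions together take $\tO(m)$ work. Apart from deletions, a round takes $\tO(k^{5/2})$ work. The total work is $\tO(m+nk^{3/2})=\tO(m+nt^3)$. Each round has $\tO(\sqrt k)$ span, so the total span is $\tO(n/\sqrt k)=\tO(n/t)$.
\end{proof}

Our main result follows by choosing between the two algorithms according to the density.

\begin{theorem}\label{thm:final}
Let $G_0$ be a simple graph with $n$ vertices, no isolated vertices, and $m$ totally ordered edges. There is a deterministic parallel algorithm that computes $\gm(G_0)$ with $\tO(m)$ work and
\[
\tO\bigl(\min\{m^{1/2},\ n^{4/3}/m^{1/3}\}\bigr)
\]
span. In particular, the span is $\tO(n^{4/5})$.
\end{theorem}

\begin{proof}
If $m\le n^{8/5}$, the minimum is $m^{1/2}\le n^{4/5}$, and we use Lemma~\ref{lem:sparse}. Otherwise the minimum is $n^{4/3}/m^{1/3}<n^{4/5}$, and we use Theorem~\ref{thm:tradeoff} with $t=(m/n)^{1/3}$. This value lies in $[1,n^{1/3}]$ and satisfies $nt^3=m$.
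\end{proof}

We finish with the consequence for comparator circuits. Such a circuit has Boolean wires and a sequence of gates. Each gate replaces the values of two wires by their disjunction and their conjunction. The reduction below is a version of the standard one~\cite{MS92,CFL14}.

\begin{corollary}\label{cor:circuits}
A comparator circuit with $s$ gates and $O(s)$ wires can be evaluated on a given input deterministically, with $s\log^{O(1)}s$ work and $\sqrt s\log^{O(1)}s$ span.
\end{corollary}

\begin{proof}
The gates divide the wires into segments, which we identify by sorting. Create a vertex for each segment. Begin the edge order by joining each input segment of value $0$ to a private new vertex. Then go through the gates in order. For a gate with input segments $a,b$ and output segments $c=a\vee b$ and $d=a\wedge b$, create new vertices $c',d'$ and append the edges
\[
ac',\quad bc',\quad bd',\quad c'c,\quad d'd.
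\]
Suppose that, just before these edges are scanned, each of $a$ and $b$ is unmatched exactly when its value is $1$. The first three edges match $c'$ exactly when $a\vee b=1$, and match $d'$ exactly when $a\wedge b=1$. The last two edges therefore leave each of $c$ and $d$ unmatched exactly when its value is $1$. By induction, a final segment has value $1$ if and only if it is unmatched in the greedy matching. The graph has $O(s)$ edges, and we apply Lemma~\ref{lem:sparse}.
\end{proof}

\end{document}
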